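\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Lower Bounds for Maximum Flow in Planar Graphs with\\Vertex Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    We show that maintaining the value of a maximum flow in a planar graph with vertex capacities and many sources requires $n^{1-o(1)}$ amortized time per operation, unless the Orthogonal Vectors Hypothesis fails. Hence recomputing the flow from scratch is essentially optimal. The bound allows any polynomial preprocessing time, and it holds even for deciding whether all supplies and demands can be met, when only $O(\log n)$ sources on the infinite face ever change. With arc capacities this decision takes $O(\log^2 n)$ time.

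    With one source and one sink, vertex capacities can be eliminated without losing planarity. With many sources we show that they are far more expressive than arc capacities. The reason is that a capacitated vertex lets two signals cross, provided that one of them dominates the other. We also obtain two unconditional results. A region with $k$ variable sources on its boundary may need $\Omega(2^k/\sqrt{k})$ bits to describe, where $O(k^2)$ numbers suffice for arc capacities. And planar minimum cut with vertex capacities is equivalent to planar submodular labeling with any number of labels, where arc capacities correspond to two labels.
\end{abstract}

\section{Introduction}

Flow problems in \emph{planar} graphs often have faster algorithms than in general graphs. Most of these algorithms rest on one principle: a planar region can be replaced by a small table that describes how it behaves on its boundary. The dense distance graph of Fakcharoenphol and Rao~\cite{FR06} is the best known table of this kind. It leads to fast static algorithms, and to data structures that update a flow in sublinear time.

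We ask whether this principle survives when the vertices have capacities. In a general graph there is nothing to ask, since a vertex can be split into two vertices joined by an arc~\cite{FF62}. The split may destroy planarity, however, and Khuller and Naor~\cite{KN94} began the search for a planar substitute.

For one source and one sink such a substitute exists. Kaplan and Nussbaum~\cite{KN11}, building on \cite{KN94}, replace each capacitated vertex by a cycle, and get a linear time reduction to a planar graph with arc capacities only. Their proof uses the fact that in an acyclic flow the arcs that bring flow into a vertex are consecutive around it. The construction is local, so it also applies to graphs that change. For example, the data structure of Italiano et al.~\cite{INSW11} then maintains the value of a maximum flow in an undirected planar graph of bounded degree with vertex capacities in $\tilde{O}(n^{2/3})$ time per operation. For directed graphs, Karczmarz~\cite{K24} gave an approximate data structure with sublinear update time.

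With many sources and sinks, arc capacities are still well understood. Miller and Naor~\cite{MN95} reduced the routing of prescribed supplies and demands to a shortest path problem in the dual graph, and Borradaile et al.~\cite{BKMNW17} compute a maximum flow in $O(n\log^3 n)$ time. Vertex capacities have resisted these methods, because incoming and outgoing flow may now alternate around a vertex. For $\kappa$ terminals and integer capacities of at most $U$, Wang~\cite{W19} gave an $O(\kappa^5 n \,\mathrm{polylog}(nU))$ time algorithm, and Enoch et al.~\cite{EFMM21} reduced the factor $\kappa^5$ to $\kappa^3$. For large $\kappa$, near-linear time is known only through continuous optimization, either on graphs with small separators~\cite{DGG22} or, very recently, on all graphs~\cite{Wi26}. It has remained unclear whether a better planar reduction, or a better boundary table, is waiting to be found.

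On the side of lower bounds, dynamic maximum flow in sparse general graphs needs almost linear time per operation under standard hypotheses~\cite{AVY18,D16}, but the graphs in these proofs are far from planar. For dynamic planar graphs, Abboud and Dahlgaard~\cite{AD16} proved a conditional bound of $n^{1/2-o(1)}$ for distances and weighted matching. We know of no higher published bound for a flow or cut problem in planar graphs. Exponential lower bounds for cut sparsifiers of planar graphs are known~\cite{KPZ19}, but they need terminals on many faces. For terminals on one face, size $O(k^2)$ suffices in undirected graphs with edge capacities~\cite{GHP20}.

In this paper we show that no such table exists for vertex capacities, and that the dynamic problem is as hard as it can be. Consider a planar network in which $k$ sources on the infinite face have variable capacities, and ask whether all supplies and demands can be met. With arc capacities, $O(k^2)$ precomputed numbers answer this question in $O(k^2)$ time. With vertex capacities we may need $\Omega(2^k/\sqrt{k})$ bits. Moreover, under the Orthogonal Vectors Hypothesis, we need $n^{1-o(1)}$ time per operation already for $k = O(\log n)$, after any polynomial preprocessing. This matches recomputation with the algorithm of \cite{Wi26}. The time bound for the value of the flow remains true with a single sink, and also if the capacities only increase or only decrease. A static version of the problem, which asks about $n$ supply scenarios, takes almost linear time with arc capacities and almost quadratic time with vertex capacities.

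In addition, we determine exactly what vertex capacities can express. Planar minimum cut with arc capacities is equivalent to planar submodular labeling with two labels. We show that with vertex capacities it is equivalent to the same problem with arbitrarily many labels. The usual reduction from labeling to minimum cut~\cite{I03,SF06} is not planar. A planarizing gadget was known for labeling problems that are not required to be submodular~\cite{LSH16}, but it does not lead to a cut problem.

Our hard instances have $\Theta(n)$ fixed terminals and polynomially large capacities, and the lower bounds concern exact answers. We prove no lower bound for a single static computation, and we leave open whether it has a combinatorial near-linear time algorithm.

The paper is organized as follows. Section~\ref{sec:pre} gives definitions and the upper bound for arc capacities. In Section~\ref{sec:cross} we present the crossing gadget, and in Section~\ref{sec:label} we apply it to labeling. In Section~\ref{sec:grid} we arrange such crossings in a grid, and in Section~\ref{sec:flow} we compute the maximum flow of this grid. The last section derives the lower bounds.

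\section{Preliminaries} \label{sec:pre}

A \emph{network} is a simple directed graph $G = (V,E)$ with a planar embedding, two disjoint sets of vertices called the \emph{sources} and the \emph{sinks}, and a capacity $c(x)$ for every $x \in V \cup E$. A capacity is a nonnegative integer or $\infty$. The sources and the sinks are the \emph{terminals}. An undirected edge stands for two opposite arcs. We write $n = |V|$, and logarithms are to base $2$.

A \emph{flow} assigns nonnegative amounts to simple paths that lead from a source to a sink, such that the paths containing any $x \in V \cup E$ carry at most $c(x)$ in total. This constraint applies also to the terminals, so the capacity of a terminal is its supply or its demand. The \emph{value} of a flow is the sum of the amounts. A flow is \emph{saturating} if it uses the full capacity of every terminal.

A \emph{cut} is a subset of $V \cup E$ that meets every path from a source to a sink, and its capacity is the sum of the capacities of its elements. The maximum value of a flow equals the minimum capacity of a cut~\cite{FF62}.

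Some of the sources on the boundary of the infinite face are designated as \emph{ports}. The capacities of the ports may change, and the rest of the network is fixed.

Our time bounds are conditional on the \emph{Orthogonal Vectors Hypothesis} (OVH). It states that for every $\delta > 0$ there is a constant $C$ such that no algorithm, even a randomized one, solves the following problem in $O(m^{2-\delta})$ time: given two sets $A, B \subseteq \{0,1\}^d$ of $m$ vectors each, with $d = \lceil C \log m \rceil$, decide whether $\langle \alpha, \beta \rangle = 0$ for some $\alpha \in A$ and $\beta \in B$. The Strong Exponential Time Hypothesis implies OVH~\cite{W05}.

\subsection{Arc networks} \label{sec:arc}

An \emph{arc network} is a network in which only arcs and terminals have finite capacities, no arc enters a source, and no arc leaves a sink. The capacity of a terminal can then be moved to a pendant arc, so this is the usual model without vertex capacities. In this section we construct the boundary table of an arc network whose terminals have finite capacities. The argument is standard, and it is essentially that of Miller and Naor~\cite{MN95}.

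We may assume that $G$ is connected, by adding arcs of capacity $0$. Let $b(v) = c(v)$ for a source, $b(v) = -c(v)$ for a sink, and $b(v) = 0$ otherwise. For $Y \subseteq V$ let $out(Y)$ be the total capacity of the arcs leaving $Y$, let $b(Y) = \sum_{v \in Y} b(v)$, and let $g(Y) = out(Y) - b(Y)$. By Gale's theorem~\cite{G57}, a saturating flow exists if and only if $b(V) = 0$ and $g(Y) \geq 0$ for every $Y$.

Suppose that $b(V) = 0$ and $g(Y) < 0$. The function $g$ is additive over the connected components of $Y$, where we ignore directions, so we may assume that $Y$ is connected. If $Y_1, \dots, Y_\ell$ are the components of $V \setminus Y$, then $g(Y) = \sum_i g(V \setminus Y_i)$, and every $V \setminus Y_i$ is connected. Hence we may assume that both $Y$ and its complement are connected. By planarity, the ports in $Y$ then form an interval in the cyclic order of the ports around the infinite face. The empty set and the set $\Pi$ of all ports count as intervals.

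For an interval $I$ define
\[
    \mu(I) = \min \{ out(Y) - b(Y \setminus \Pi) \mid Y \cap \Pi = I \}.
\]
This number does not depend on the capacities of the ports, and we have shown that a saturating flow exists if and only if $b(V) = 0$ and $b(I) \leq \mu(I)$ for every interval $I$. To compute $\mu(I)$, make the ports in $I$ sources of infinite capacity and the other ports sinks of infinite capacity. The minimum cut is then $\mu(I)$ plus the total capacity of the sources outside $\Pi$. The algorithm of \cite{BKMNW17} finds it in $O(n \log^3 n)$ time, and we obtain the next lemma.

\begin{lemma} \label{lem:arc}
    Given an arc network with $k$ ports, we can compute $O(k^2)$ numbers in $O(k^2 n \log^3 n)$ time, from which we can decide in $O(k^2)$ time, for any capacities of the ports, whether there is a saturating flow.
\end{lemma}

\section{Ordered crossings} \label{sec:cross}

A \emph{diagram} is a graph drawn in the plane, whose nodes $p$ have integer weights $\gamma(p)$. It has directed \emph{arcs} and undirected \emph{wires}. Arcs do not cross anything. Wires may cross, two at a time, and at every crossing one wire is marked as \emph{upper} and the other as \emph{lower}. The \emph{size} of a diagram is the number of its nodes, arcs, wires and crossings.

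An assignment of values $x_p \in \{0,1\}$ to the nodes is \emph{valid} if it satisfies three conditions:
\begin{enumerate}
    \item $x_p \leq x_{p'}$ for every arc $(p,p')$.
    \item The two ends of every wire have the same value, which we call the value of the wire.
    \item At every crossing, the value of the upper wire is at least the value of the lower wire.
\end{enumerate}
The \emph{weight} of the assignment is $\sum_p \gamma(p) x_p$. Without crossings, finding a valid assignment of minimum weight is a closure problem, which Picard~\cite{P76} reduced to minimum cut. The next lemma shows that a capacitated vertex takes care of a crossing.

\begin{lemma} \label{lem:cross}
    Given a diagram, we can construct in linear time a network of linear size whose minimum cut equals the minimum weight of a valid assignment plus a known constant. A minimum cut yields an optimal assignment.
\end{lemma}
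\begin{proof}
Let $M = 1 + \sum_p |\gamma(p)|$. Subdivide the wires by new nodes, so that every crossing is between an upper wire $uu'$ and a lower wire $\ell\ell'$, whose four ends are new and belong to no other crossing. Delete these two wires, place a vertex $v$ of capacity $2M$ at the crossing, and add the arcs $(u,v)$, $(u',v)$, $(v,\ell)$ and $(v,\ell')$. Give $u$ and $u'$ weight $-M$, and give $\ell$ and $\ell'$ weight $M$. Replace each remaining wire by two opposite arcs. Finally, attach a pendant source of capacity $-\gamma(p)$ to every node $p$ of negative weight, and a pendant sink of capacity $\gamma(p)$ to every node $p$ of positive weight. All other capacities are infinite. The resulting graph is planar.

Call an assignment $x$ to the old and new nodes \emph{closed} if $x_p \leq x_{p'}$ for every arc $(p,p')$ between two nodes. For a closed $x$, let $Z(x)$ consist of the sources at nodes of value $0$, the sinks at nodes of value $1$, and every crossing vertex $v$ for which $\max\{x_u, x_{u'}\} = 1$ and $\min\{x_\ell, x_{\ell'}\} = 0$. A path that starts at a source and avoids $Z(x)$ visits only nodes of value $1$, so it cannot reach a sink. Hence $Z(x)$ is a cut. Conversely, let $Z$ be a cut of finite capacity, and let $x_p = 1$ if and only if $p$ is reachable from a source by a path that avoids $Z$. Then $x$ is closed and $Z(x) \subseteq Z$. So the minimum cut is the minimum capacity of $Z(x)$ over all closed $x$.

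The terminals at the old nodes contribute to this capacity the weight of $x$ on the old nodes, plus the total capacity of their sources. Consider the contribution of a crossing. Let $\nu$ be the number of zeros among $x_u, x_{u'}$ plus the number of ones among $x_\ell, x_{\ell'}$. If $v \in Z(x)$, then the contribution is $(2+\nu)M$, and $\nu = 0$ exactly when $x_u = x_{u'} = 1$ and $x_\ell = x_{\ell'} = 0$. If $v \notin Z(x)$, then $x_u = x_{u'} = 0$ or $x_\ell = x_{\ell'} = 1$. The contribution is then $\nu M$ with $\nu \geq 2$, and $\nu = 2$ exactly when all four values are equal.

Thus a crossing contributes $2M$ if $x_u = x_{u'} \geq x_\ell = x_{\ell'}$, and at least $3M$ otherwise. By the choice of $M$, a closed assignment that violates this condition at some crossing is worse than the all-zero assignment. The closed assignments that satisfy it at every crossing correspond to the valid assignments of the diagram, and the lemma follows.
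\end{proof}

\section{Planar labeling} \label{sec:label}

Let $H$ be a simple planar graph. A \emph{labeling} gives every vertex $u$ of $H$ a label $\lambda_u \in \{0, \dots, q\}$. Its \emph{energy} is
\[
    \sum_u \phi_u(\lambda_u) + \sum_{uv} \psi_{uv}(\lambda_u, \lambda_v),
\]
where the second sum is over the edges, and $\phi_u$ and $\psi_{uv}$ are given tables of integers. The problem is \emph{submodular} if for every edge $uv$ and all $1 \leq i,j \leq q$,
\[
    w_{uv}(i,j) = \psi_{uv}(i,j-1) + \psi_{uv}(i-1,j) - \psi_{uv}(i,j) - \psi_{uv}(i-1,j-1) \geq 0.
\]
With two labels, minimizing the energy is the same as finding a minimum cut in an arc network; see \cite{BKMNW17}. With vertex capacities we get every number of labels.

\begin{theorem} \label{thm:label}
    Submodular labeling of a planar graph with $n$ vertices and $q+1$ labels reduces in $O(q^2 n)$ time to minimum cut in a planar network with vertex capacities and $O(q^2 n)$ vertices. Conversely, minimum cut in a planar network with vertex capacities reduces in linear time to planar submodular labeling with three labels.
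\end{theorem}
\begin{proof}
As in \cite{I03,SF06}, let $x_{u,i} = 1$ if $\lambda_u \geq i$ and $x_{u,i} = 0$ otherwise, so that labels correspond to sequences $x_{u,1} \geq \dots \geq x_{u,q}$. Summing the definition of $w_{uv}$ gives
\[
    \psi_{uv}(\lambda_u,\lambda_v) = \psi_{uv}(\lambda_u,0) + \psi_{uv}(0,\lambda_v) - \psi_{uv}(0,0) - \sum_{i,j} w_{uv}(i,j)\, x_{u,i}\, x_{v,j}.
\]
A function of a single label is affine in the corresponding variables, and $-xy = \max\{x,y\} - x - y$ for $x,y \in \{0,1\}$. Hence, for suitable integers $\gamma_{u,i}$, the energy is a constant plus
\begin{equation} \label{eq:energy}
    \sum_{u,i} \gamma_{u,i}\, x_{u,i} + \sum_{uv} \sum_{i,j} w_{uv}(i,j) \max\{x_{u,i}, x_{v,j}\}.
\end{equation}

We draw a diagram for \eqref{eq:energy} along an embedding of $H$. Replace each vertex $u$ by a small box that contains $q$ horizontal paths of wires, numbered from bottom to top. Path $i$ carries $x_{u,i}$, and one of its nodes has weight $\gamma_{u,i}$. At the left end put an arc from path $i+1$ to path $i$, for every $i < q$. For each edge at $u$ draw a \emph{bundle} of $q$ parallel wires. The $i$th wire starts at a node of path $i$ and runs down, across the paths $i' < i$, and out of the box. At these crossings the horizontal wire is the upper one, which adds no constraint because $x_{u,i'} \geq x_{u,i}$. The bundles leave the box in the cyclic order of the edges around $u$, and follow these edges to their middles.

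Consider an edge $uv$. The bundle of $v$ ends at the middle of the edge. The bundle of $u$ passes the ends of these wires on the side of wire $q$, and turns toward them. We continue its $i$th wire across the wires $j = q, q-1, \dots, 1$ of $v$, in this order. For each $j$ we draw an arc from the current end to a new node $z_{i,j}$ of weight $w_{uv}(i,j)$, followed by a wire that starts at $z_{i,j}$ and crosses wire $j$ of $v$ as the upper wire. All nodes whose weight was not specified have weight $0$.

In a valid assignment the value of $z_{i,j}$ is at least $x_{u,i}$, because of the arcs, and at least $x_{v,j}$, because of the crossing. Giving every $z_{i,j}$ the value $\max\{x_{u,i}, x_{v,j}\}$ is valid, since $x_{v,j} \leq x_{v,j-1}$. As $w_{uv}(i,j) \geq 0$, the minimum weight of a valid assignment is the minimum of \eqref{eq:energy}. The diagram has size $O(q^2 n)$, and Lemma~\ref{lem:cross} gives the first claim.

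For the converse, subdivide the arcs so that only vertices have finite capacities. Let $L$ exceed the sum of the finite capacities. Let $\phi_v(1) = \min\{c(v), L\}$ for every vertex, $\phi_v(0) = L$ for a source, and $\phi_v(2) = L$ for a sink. For an arc $(u,v)$ let $\psi_{uv}(2,0) = L$, and add the two tables of opposite arcs. All other entries are $0$. These tables are submodular. If a labeling has energy less than $L$, then its vertices of label $1$ form a cut whose capacity is the energy. Conversely, given a cut of finite capacity, we get a labeling whose energy is this capacity: use label $1$ on the cut, label $2$ on the vertices that are reachable from a source by a path avoiding the cut, and label $0$ elsewhere.
\end{proof}

\section{The grid network} \label{sec:grid}

We now construct a network that computes the minimum of many linear functions of its ports. It is a grid of crossings like those of Section~\ref{sec:cross}, with a column for each port and a row for each function. The rows act as one variable with many labels, and a minimum cut selects one of these labels. We choose the capacities explicitly and analyze the network from scratch, which keeps it undirected and its capacities small. As in the distance constructions of Gavoille et al.~\cite{GPPR04} and of Abboud and Dahlgaard~\cite{AD16}, the data is a perturbation of a linear term, and this term is canceled elsewhere in the grid.

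The input consists of integers $1 \leq h \leq k$, $N \geq 1$ and $K \geq 1$, and of integers $a_{j,i}, \theta_j \in \{0, \dots, K\}$ for $1 \leq j \leq N$ and $1 \leq i \leq k$. Define
\[
    Q = N+1, \qquad P = KQ, \qquad M = 4kP.
\]
Let $a_{j,i} = \theta_j = 0$ for $j = 0$ and for $j = Q$. For $1 \leq r \leq Q$ and $1 \leq i \leq k$ let
\[
    w_{i,r} = K + a_{r-1,i} - a_{r,i}, \qquad D_r = hK + \theta_{r-1} - \theta_r.
\]
These numbers are nonnegative, and $\sum_r w_{i,r} = P$ for every $i$.

The \emph{grid network} has a vertex $v_{i,r}$ for every \emph{column} $0 \leq i \leq k$ and every \emph{row} $1 \leq r \leq Q$. It has sources $s_{i,r}$ for $0 \leq i \leq k$ and $1 \leq r \leq Q+1$, and sinks $t_{i,r}$ for $0 \leq i \leq k+1$ and $1 \leq r \leq Q$. The vertex $v_{i,r}$ is joined by undirected edges to $s_{i,r}$, $s_{i,r+1}$, $t_{i,r}$ and $t_{i+1,r}$, and there are no other edges. See Figure~\ref{fig:cell}. If we place $v_{i,r}$ at $(2i+1,2r)$, $s_{i,r}$ at $(2i+1,2r-1)$ and $t_{i,r}$ at $(2i,2r)$, we see that the network is a subgraph of the integer grid.

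\begin{figure}[ht]
\[
\begin{array}{ccccc}
        &            & s_{i,r+1}  &             &           \\
        &            & \downarrow &             &           \\
t_{i,r} & \leftarrow & v_{i,r}    & \rightarrow & t_{i+1,r} \\
        &            & \uparrow   &             &           \\
        &            & s_{i,r}    &             &
\end{array}
\]
    \caption{A cell of the grid network. The edges are undirected, and the arrows show the direction of the flow that we construct. Consecutive cells of a column share a source, and consecutive cells of a row share a sink.}
    \label{fig:cell}
\end{figure}

The edges have infinite capacity. For $1 \leq r \leq Q$ and $1 \leq i \leq k$ the capacities of the vertices are
\begin{align*}
    c(s_{0,r}) &= M,   & c(s_{i,r}) &= M,           & c(s_{0,Q+1}) &= 0, \\
    c(v_{0,r}) &= 2M,  & c(v_{i,r}) &= M + w_{i,r}, \\
    c(t_{0,r}) &= M/2, & c(t_{i,r}) &= M,           & c(t_{k+1,r}) &= M/2 + D_r.
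\end{align*}
The sources $s_{1,Q+1}, \dots, s_{k,Q+1}$ lie on the infinite face, and they are the ports. A port is \emph{open} if its capacity is $P$, and \emph{closed} if its capacity is $0$. The network has $n = \Theta(kN)$ vertices, and every vertex capacity is at most $2M = O(Kn)$.

Let $X \subseteq \{1, \dots, k\}$ be the set of columns whose ports are open, and assume that the other ports are closed and that $|X| = h$. Then the sources have total capacity
\[
    \Lambda = (k+1)QM + hP.
\]
The sinks of row $r$ have total capacity $(k+1)M + D_r$, and $\sum_r D_r = hP$, so the sinks also have total capacity $\Lambda$. Hence a flow is saturating if and only if its value is $\Lambda$.

Write $a_j(X) = \sum_{i \in X} a_{j,i}$ and $W_r = \sum_{i \in X} w_{i,r}$. We have $\sum_r W_r = hP$. The sums of $D_r$ and of $W_r$ telescope, and their linear terms are equal because $|X| = h$. So for $0 \leq j \leq Q$,
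\begin{equation} \label{eq:tel}
    \sum_{r \leq j} (D_r - W_r) = (hKj - \theta_j) - (hKj - a_j(X)) = a_j(X) - \theta_j.
\end{equation}

\section{Maximum flow in the grid network} \label{sec:flow}

The next lemma is the basis of all our lower bounds.

\begin{lemma} \label{lem:grid}
    If $X$ is the set of open ports and $|X| = h$, then the value of the maximum flow in the grid network is
    \[
        \Lambda + \min_{0 \leq j \leq Q} \big( a_j(X) - \theta_j \big).
    \]
    In particular, there is a saturating flow if and only if $a_j(X) \geq \theta_j$ for all $1 \leq j \leq N$.
\end{lemma}
\begin{proof}
We first give a cut for every $j$, and then a flow that matches the best of these cuts.

For $0 \leq j \leq Q$ let
\[
    Z_j = \{ t_{i,r} \mid r \leq j \} \;\cup\; \{ v_{i,r} \mid i \in X,\ r > j \} \;\cup\; \{ s_{i,r} \mid i \notin X,\ r > j \}.
\]
The last set includes column $0$ and the closed ports. Consider a path from a source to a sink, and let $s$ be the last source on it. The next vertex is some $v_{i,r}$, so $s$ is $s_{i,r}$ or $s_{i,r+1}$, and the vertex after $v_{i,r}$ is a sink of row $r$. If $r \leq j$, then this sink is in $Z_j$. If $r > j$, then $v_{i,r} \in Z_j$ when $i \in X$, and $s \in Z_j$ when $i \notin X$. So $Z_j$ is a cut. A row $r \leq j$ contributes $(k+1)M + D_r$ to its capacity, a row $j < r \leq Q$ contributes $(k+1)M + W_r$, and the sources $s_{i,Q+1}$ in $Z_j$ contribute nothing. By \eqref{eq:tel} the capacity of $Z_j$ is
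\[
    (k+1)QM + \sum_r W_r + \sum_{r \leq j} (D_r - W_r) = \Lambda + a_j(X) - \theta_j.
\]

To construct the flow, we start from $M$ units through every $v_{i,r}$. The open columns bring $W_r$ additional units to row $r$, which can absorb $D_r$ of them, and column $0$ passes the surplus on to the rows below. The surplus is given by $z_{Q+1} = 0$ and
\[
    z_r = \max\{0,\ z_{r+1} + W_r - D_r\} \qquad \text{for } r = Q, \dots, 1.
\]
Clearly $0 \leq z_r \leq hP$. Unfolding the recurrence and using \eqref{eq:tel} we get
\begin{equation} \label{eq:z}
    z_1 = \max_{0 \leq j \leq Q} \sum_{r \leq j} (W_r - D_r) = - \min_{0 \leq j \leq Q} \big( a_j(X) - \theta_j \big).
\end{equation}

For $1 \leq r \leq Q+1$ define $y_{0,r} = z_r$, define $y_{i,r} = \sum_{r' < r} w_{i,r'}$ for $i \in X$, and let $y_{i,r} = 0$ in the other columns. All these numbers are between $0$ and $hP \leq M$. The vertex $v_{i,r}$ receives $M - y_{i,r}$ units from $s_{i,r}$ and $y_{i,r+1}$ units from $s_{i,r+1}$. A source $s_{i,r}$ with $r \leq Q$ then sends at most $M$ units in total. The source $s_{i,Q+1}$ sends $P$ units if $i \in X$, and nothing otherwise. So the capacities of the sources are respected.

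The amount that enters $v_{i,r}$ is $M + x_{i,r}$, where $x_{i,r} = y_{i,r+1} - y_{i,r}$. We have $x_{i,r} = w_{i,r}$ for $i \in X$, $|x_{0,r}| \leq hP \leq M$, and $x_{i,r} = 0$ in the other columns. So the capacity of $v_{i,r}$ is respected.

It remains to deliver this flow to the sinks. For $0 \leq i \leq k+1$ let $e_{i,r} = \sum_{i' < i} x_{i',r}$. Then $|e_{i,r}| \leq |x_{0,r}| + W_r \leq 2hP \leq M/2$. The vertex $v_{i,r}$ sends $M/2 - e_{i,r}$ units to $t_{i,r}$ and $M/2 + e_{i+1,r}$ units to $t_{i+1,r}$. Both amounts are nonnegative, and their sum is $M + x_{i,r}$, as required. The sink $t_{0,r}$ receives $M/2$ units, and $t_{i,r}$ receives $M$ units for $1 \leq i \leq k$. The sink $t_{k+1,r}$ receives
\[
    M/2 + e_{k+1,r} = M/2 + z_{r+1} - z_r + W_r \leq M/2 + D_r
\]
units, by the definition of $z_r$. Thus we have a flow, and its value is
\[
    \sum_{i,r} (M + x_{i,r}) = (k+1)QM + \sum_i (y_{i,Q+1} - y_{i,1}) = \Lambda - z_1.
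\]
By \eqref{eq:z} this is the smallest capacity of a cut $Z_j$. The last claim of the lemma holds because the terms for $j = 0$ and $j = Q$ are zero.
\end{proof}

The flow in this proof follows the arrows of Figure~\ref{fig:cell}, so the lemma is also true if the edges are directed that way. We need two more variants of the network.

The first variant has a single sink. Make the vertices $t_{i,r}$ ordinary vertices, and give $t_{i,r}$ the sum of the old capacities of $t_{i,1}, \dots, t_{i,r}$. Join $t_{i,r}$ to $t_{i,r+1}$ for $r < Q$, and join every $t_{i,Q}$ to a new sink $t$ of infinite capacity, placed above the grid. The graph is still planar, although the sources that served as ports no longer share a face. The flow of Lemma~\ref{lem:grid} continues along the new edges to $t$. In $Z_j$ we keep, among the vertices $t_{i,r}$, only those with $r = j$. The capacity of this set is the old capacity of $Z_j$. To see that it is a cut, let $v_{i,r}$ follow the last source on a path to $t$. The case $r > j$ is as before. If $r \leq j$, then the rest of the path contains no source, so it can pass from row $j$ to row $j+1$, or to $t$ when $j = Q$, only through some $t_{i',j}$.

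The second variant allows us to open and close ports by monotone changes. Join each port $s_{i,Q+1}$ to a new pendant sink $t'_i$. Now call the port open if its capacity is $c(t'_i) + P$, and closed if its capacity is $c(t'_i)$. We add to the flow $c(t'_i)$ units along each new edge, and we add to $Z_j$ the sinks $t'_i$ with $i \in X$. Since $Z_j$ contains the closed ports, it is still a cut. The value of the flow and the capacity of the cut both grow by $\sum_i c(t'_i)$. Therefore we have the following lemma.

\begin{lemma} \label{lem:var}
    The formula of Lemma~\ref{lem:grid} gives the value of the maximum flow also in the variant with a single sink. In the variant with pendant sinks, the value is larger by $\sum_i c(t'_i)$.
\end{lemma}

\section{The lower bounds} \label{sec:lower}

We now choose the numbers $a_{j,i}$ and $\theta_j$ in three different ways. All the networks in this section are undirected, and only their vertices have finite capacities.

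First, we show that there is no small boundary table. Let $h = \lfloor k/2 \rfloor$ and $K = 1$, and let $X_1, \dots, X_N$ be all the sets of $h$ ports. Let $a_{j,i} = 0$ if $i \in X_j$ and $a_{j,i} = 1$ otherwise. For a set $X$ of $h$ ports we have $a_j(X) = |X \setminus X_j|$, which is zero only for $X = X_j$. By Lemma~\ref{lem:grid}, opening $X_j$ allows a saturating flow if and only if $\theta_j = 0$. The $2^N$ choices of $\theta_1, \dots, \theta_N \in \{0,1\}$ give networks with the same value of $P$ and with pairwise different answers, so they need different encodings.

\begin{theorem} \label{thm:size}
    Let $k \geq 2$. Any encoding of planar networks with vertex capacities and $k$ ports, from which one can decide for all capacities of the ports whether there is a saturating flow, uses at least $\binom{k}{\lfloor k/2 \rfloor} = \Omega(2^k/\sqrt{k})$ bits for some network.
\end{theorem}

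These networks have $n = \Theta(kN)$ vertices, so the bound is $\Omega(n/\log n)$ bits, while writing down the whole network takes $O(n \log n)$ bits. In particular, they cannot be replaced by substantially smaller equivalent networks, planar or not.

Next, we consider a static problem. A \emph{scenario} is a set of ports that get a given capacity $P$, while the other ports get capacity $0$. It is \emph{feasible} if it allows a saturating flow.

\begin{theorem} \label{thm:static}
    Assume OVH. For every $0 < \varepsilon \leq 1$ there is an integer $f$ such that no algorithm solves the following problem in $O(n^{2-\varepsilon})$ time: given a planar network with vertex capacities and $O(n^{\varepsilon/4})$ ports, and at most $n$ scenarios of $f$ ports each, decide whether all the scenarios are feasible. For arc networks the same problem takes $O(n^{1+\varepsilon/2} \log^3 n)$ time.
\end{theorem}
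\begin{proof}
The upper bound follows from Lemma~\ref{lem:arc}. For the lower bound, let $C$ be the constant that OVH provides for $\delta = \varepsilon/2$, and let $f = \lceil 4C/\varepsilon \rceil$. Let $A = \{\alpha_1, \dots, \alpha_m\}$ and $B$ be an instance of dimension $d = \lceil C \log m \rceil$. Split the coordinates into $f$ blocks of length at most $\lceil d/f \rceil$.

We create a port $i$ for every pair consisting of a block and a binary vector $\pi$ on this block, so $k = O(m^{\varepsilon/4})$. Let $a_{j,i}$ be the inner product of $\pi$ with the corresponding block of $\alpha_j$. Take $N = m$, $K = d$, $h = f$ and $\theta_j = 1$ for $1 \leq j \leq N$. A vector $\beta \in B$ defines the scenario $X$ that consists of its own $f$ blocks, and then $a_j(X) = \langle \alpha_j, \beta \rangle$. By Lemma~\ref{lem:grid}, all these scenarios are feasible if and only if there is no orthogonal pair. We have $m \leq n = O(m^{1+\varepsilon/4})$, so time $O(n^{2-\varepsilon})$ is $O(m^{2-\varepsilon/2})$, contradicting OVH.
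\end{proof}

Last, we prove our main result. As usual, preprocessing time $O(n^p)$ and amortized time $O(n^{1-\varepsilon})$ mean that $u$ operations take $O(n^p + u\, n^{1-\varepsilon})$ time in total. To allow a large $p$ we use the standard device of splitting the instance into small groups; see for example \cite{AV14}.

\begin{theorem} \label{thm:main}
    Assume OVH, and let $0 < \varepsilon \leq 1$ and $p \geq 1$ be constants. There is no data structure for planar networks with vertex capacities that has preprocessing time $O(n^p)$ and supports the following two operations in $O(n^{1-\varepsilon})$ amortized time: change the capacity of a port, and decide whether there is a saturating flow.

    This holds even for undirected subgraphs of a grid with $O(\log n)$ ports and vertex capacities $O(n)$, for randomized data structures, and when the operations are known in advance. The constant in $O(\log n)$ depends on $\varepsilon$ and $p$.
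\end{theorem}
\begin{proof}
Let $C$ be the constant that OVH provides for $\delta = \varepsilon/(2p)$, and let $A, B$ be an instance with $m$ vectors of dimension $d = \lceil C \log m \rceil$. Let $N = \lceil m^{1/p} \rceil$, and cover $A$ by $O(m/N)$ groups of $N$ vectors each.

For a group $\alpha_1, \dots, \alpha_N$ we build the grid network with $k = 2d$, $h = d$ and $K = 1$. For $1 \leq j \leq N$ and $1 \leq i \leq d$ we set
\[
    a_{j,i} = \alpha_j[i], \qquad a_{j,d+i} = 0, \qquad \theta_j = 1.
\]
The network has $n = \Theta(dN)$ vertices, $k = O(\log n)$ ports, and capacities $O(n)$. We preprocess it. Then, for each $\beta \in B$ in turn, we use at most $2d$ changes to make
\[
    X = \{ i \mid \beta[i] = 1 \} \cup \{ d+i \mid \beta[i] = 0 \}
\]
the set of open ports, and we make one query. We have $|X| = h$ and $a_j(X) = \langle \alpha_j, \beta \rangle$. By Lemma~\ref{lem:grid}, there is a saturating flow if and only if no vector of the group is orthogonal to $\beta$. So the queries, over all the groups, decide whether there is an orthogonal pair.

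Since $N^p = O(m)$, one group takes $O(n^p + m d\, n^{1-\varepsilon}) = O(m N^{1-\varepsilon} d^{p+2})$ time. All the groups together take $O(m^2 N^{-\varepsilon} d^{p+2}) = O(m^{2-\varepsilon/p} d^{p+2})$ time. If a query may err with probability $1/3$, we run $O(\log m)$ independent copies and take the majority. The total time is still $O(m^{2-\delta})$, contradicting OVH. The operations do not depend on the answers, so they can be revealed in advance.
\end{proof}

The value of the maximum flow determines whether there is a saturating flow, so the theorem applies also to maintaining this value. We can repeat the proof with either network of Lemma~\ref{lem:var}. In the variant with pendant sinks we can open port $i$ by increasing its capacity by $P$, and close it by increasing $c(t'_i)$ by $P$. Alternatively, we can start with both capacities equal to $mP$, open the port by decreasing $c(t'_i)$ by $P$, and close it by decreasing its own capacity by $P$. Each port is opened at most $m$ times, so all capacities are nonnegative and polynomial in $n$.

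\begin{corollary} \label{cor:main}
    Assume OVH. For no $\varepsilon > 0$ can the value of the maximum flow in an undirected planar network with polynomially bounded vertex capacities be maintained, under changes of the capacities, with polynomial preprocessing time and $O(n^{1-\varepsilon})$ amortized time per operation. This remains true under any one of the following restrictions: there is a single sink, the capacities only increase, or the capacities only decrease.
\end{corollary}

For polynomially bounded integer capacities, splitting the vertices and running the algorithm of \cite{Wi26} answers each query in $n \log^{O(1)} n$ expected time. So the exponent in Theorem~\ref{thm:main} and Corollary~\ref{cor:main} is the best possible. If the vertex capacities are replaced by arc capacities, then by Lemma~\ref{lem:arc} the operations of Theorem~\ref{thm:main} take $O(\log^2 n)$ time, after near-linear preprocessing.

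\end{document}
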